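# From degenerate throats to long baselines: Interferometric signatures of black bounces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Bardeen-like black bounces were recently found to look like ordinary black holes at the resolution of the Event Horizon Telescope, on the basis of their first three image orders. We sum all image orders of a thin disk in a general static, spherically symmetric space-time and derive the visibility on long baselines $u$. A nondegenerate photon sphere contributes at most $u^{-3/2}\ln u$. A degenerate one, of order $p>2$, gives $u^{-1-1/p}$ if the disk emits there. If the disk lies outside it, the visibility generically decays as $u^{-(4p-2)/(3p-2)}$, at any inclination, and its phase drifts as $u^{(p-2)/(3p-2)}$. All leading coefficients are obtained explicitly. The throat of a generalized Bardeen-like wormhole is a photon sphere whose order is the shape parameter $n$. For $n\ge4$, the visibility therefore separates these wormholes from Schwarzschild and from every black hole of the family. It also determines $n$, the throat radius and the mass, in angular units, without knowledge of the emission profile.

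## I. Introduction

The singularities of classical black holes have motivated many regular alternatives. Among them, black bounces [1,2] replace the center by a sphere of minimal area and describe both regular black holes and traversable wormholes. Their images can be very close to those of ordinary black holes, so one needs observables that depend on the geometry and not on the poorly known emitting matter.

Recently, Alencar et al. [3] added a mass to the generalized Ellis–Bronnikov (GEB) wormhole [4] and obtained the generalized Bardeen-like (GBL) family, labeled by a mass $m$, a throat radius $a$ and an even integer $n$. They computed numerically the first three image orders of a face-on disk, extending the $n=2$ images of Ref. [5]. They found that the beam of the Event Horizon Telescope (EHT) erases the differences from a black hole, and concluded that higher resolution is required. What would be measured at that resolution was left open.

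An interferometer measures the visibility, the Fourier transform of the image. Johnson et al. [6] showed that the exponentially narrowing subrings of a black hole [7] produce a cascade of oscillations with envelope $u^{-3/2}$. This picture has been extended to compact sources [8], multiple photon spheres [9] and horizonless objects [10]. It rests on a nonzero Lyapunov exponent, whereas the exponent of the GBL throat vanishes for $n>2$.

For such degenerate photon spheres the deflection angle is known. Tsukamoto studied marginally unstable throats [11], and Igata, Sasaki and Tsukamoto obtained the coefficients for cubic degeneracy [12]. Lobo, Mesquita and Dias da Silva [13] gave the divergence $(b/b_c-1)^{-(p-2)/2p}$ for a throat of order $p$. We know of no calculation of the corresponding visibility.

In this work, we carry out that calculation to all image orders. The contribution of a photon sphere of order $p$ has the envelope

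$$
|\mathcal V|\sim
\begin{cases}
\text{at most } u^{-3/2}\ln u, & p=2,\\
u^{-1-1/p}, & p>2,\ \text{disk emitting at the sphere},\\
u^{-(4p-2)/(3p-2)}, & p>2,\ \text{disk outside the sphere}.
\end{cases}
\tag{1}
$$

In the last case the oscillations are chirped, at a rate fixed by the geometry alone. For a GBL wormhole this rate measures the mass, to which the critical curve of the throat is insensitive.

Section II reduces the visibility to integrals near the critical curves and estimates the full sum over image orders. Section III derives the laws (1), Sec. IV applies them to the GEB and GBL geometries, and Sec. V contains our conclusions. We set $G=c=1$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the geometry and the disk.

## II. From subrings to the visibility

### A. Basic notions

Consider the metric

$$
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+r^2(x)\,d\Omega_2^2 ,
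\tag{2}
$$

with the observer at $x\to+\infty$. As in Ref. [3], all emission comes from $x>x_*$, where $x_*$ is the outer horizon or the throat. Define $y=\int_x^\infty dx/r^2$, which ranges over $[0,y_*]$, and $U=f/r^2$. A ray of impact parameter $b$, traced backward, obeys

$$
\dot y^2+U(y)=E\equiv b^{-2},\qquad \ddot y=-\tfrac12U'(y),\qquad y(0)=0,
\tag{3}
$$

where the dot is the derivative with respect to the orbital angle $\varphi$.

We make the following assumptions.

- $U$ is smooth on $[0,y_*]$ and positive in the interior, with $U=y^2+O(y^3)$ at $y=0$.
- Its critical points in $(0,y_*]$ are finite in number, of finite order, and have distinct values of $U$.
- Either $U(y_*)=0$ (a horizon), or $y_*$ is a critical point of even order (a symmetric throat).

A critical point $y_c>0$ is a *visible photon sphere* if $U(y)<U(y_c)$ for all $y<y_c$. Near it,

$$
U=E_c-\kappa\,(y_c-y)^p+\dots,\qquad \kappa>0,\qquad b_c=E_c^{-1/2}.
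\tag{4}
$$

We call $p\ge2$ its order, and write

$$
\alpha=\frac12-\frac1p,\qquad \xi=\frac b{b_c}-1,\qquad \varepsilon=E_c-E=\frac{2\xi}{b_c^2}\,[1+O(\xi)].
$$

A noncritical ray either reaches $y_*$, or turns at a simple zero of $E-U$ and returns to $y=0$. Let $\Phi(b)$ be the total angle it sweeps. On the ingoing leg, $y=Y(b,\varphi)$ is the inverse function of

$$
T(b,y)=\int_0^y\frac{dy'}{\sqrt{E-U(y')}} .
\tag{5}
$$

On the outgoing leg, $y=Y(b,\Phi-\varphi)$.

### B. Disk models and the visibility

Let the disk be geometrically and optically thin, with inclination $\iota<\pi/2$. The ray at screen position $(b,\vartheta)$ crosses its plane at $\varphi_k=\varphi_0+k\pi$, $k\ge0$, where $\varphi_0=\pi/2+\arctan(\tan\iota\,\sin\vartheta)$. The intensity is

$$
I(b,\vartheta)=\sum_{\varphi_k<\Phi(b)}W\big(y(b,\varphi_k),b,\vartheta\big),
\tag{6}
$$

where $W\geq0$ is the emitted intensity times the fourth power of the redshift factor. We treat two classes of disks.

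* **Class A.** The disk is face-on, and $W=W(y)$ is smooth on $[0,y_*]$ and vanishes to all orders at $y=0$. This includes every profile $W=f^2I^{\rm em}$ used in Ref. [3].
* **Class B.** The inclination is arbitrary, and $W(y,b,\vartheta)$ is smooth and vanishes for $y$ outside a compact subinterval of $(0,y_*)$. The dependence on $b$ and $\vartheta$ allows for the Doppler shift of orbiting matter.

For small $b$ we have $\Phi\to0$, so $I=0$. For large $b$, $I=0$ in class B. In class A we have $\Phi\to\pi$, so only $k=0$ contributes. Since $y(b,\pi/2)$ is a smooth function of $1/b$ that vanishes at $1/b=0$, both $I$ and $\partial_bI$ decay faster than any power.

On a compact interval free of critical radii, (6) is a finite sum. It is smooth except for jumps of height $W(y_*)$, which occur where a ray ending at $y_*$ has $\Phi=\varphi_k$. For such rays $\Phi=T(b,y_*)$ is monotonic in $b$, so the jumps are finite in number.

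For a source at distance $D$ and a baseline of $u$ wavelengths in the direction $\vartheta$, put $\omega=2\pi u/D$. The visibility is

$$
\mathcal V(\omega,\vartheta)=\int\!\!\int I(b,\vartheta')\,e^{-i\omega b\cos(\vartheta'-\vartheta)}\,b\,db\,d\vartheta' .
\tag{7}
$$

We evaluate the angular integral by stationary phase at $\vartheta'=\vartheta$ and $\vartheta+\pi$. The error is $\lesssim(\omega b)^{-3/2}\|I(b,\cdot)\|_{C^4}$ [14, Theorem 7.7.5]. In class A this norm is $I$ itself. In class B it is $\lesssim1+\Phi$, because (6) has $O(1+\Phi)$ terms and (3) bounds the $\varphi$-derivatives of $y$. In both classes it is integrable in $b$, by Eq. (10) below.

Away from the critical radii, $b^{1/2}I$ has bounded variation, so its radial Fourier transform is $O(1/\omega)$. Therefore

$$
\mathcal V=\sum_c\left[Z_c(\omega,\vartheta+\pi)+\overline{Z_c(\omega,\vartheta)}\right]+O(\omega^{-3/2}),
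\tag{8}
$$

where the sum runs over the visible photon spheres, and

$$
Z_c=\sqrt{2\pi}\,b_c^2\,\Omega^{-1/2}e^{i(\Omega-\pi/4)}\int G(\xi)\,e^{i\Omega\xi}\,d\xi,\qquad
G=\chi(\xi)\sqrt{1+\xi}\;I,\qquad \Omega=\omega b_c .
\tag{9}
$$

Here $\chi$ is a smooth cutoff, equal to one near $\xi=0$ and supported in a small interval $|\xi|<\xi_0$.

### C. Near-critical rays

We need the strong deflection law [11–13,15] with a weight and with control of its derivatives. Put $L(\xi)=|\xi|^{-\alpha}$ and $\eta=1/(4p)$ for $p>2$. Put $L(\xi)=\ln(1/|\xi|)$ and $\eta=0$ for $p=2$.

*For any smooth $h(y,b)$ and every integer $l\ge0$,*

$$
A_h\equiv\int_0^{\Phi}h\,d\varphi=h(y_c,b_c)\,C\,\nu_\pm L(\xi)+\rho(\xi),\qquad
|(\xi\partial_\xi)^l\rho|\lesssim_{h,l}|\xi|^{\eta-\alpha},
\tag{10}
$$

*where $\pm$ is the sign of $\xi$.* In particular, $h=1$ gives $\Phi$. The constants are

$$
C=\frac2p\,B\!\left(\alpha,\tfrac12\right)\kappa^{-1/p}\Big(\frac{b_c^2}{2}\Big)^{\alpha}\quad(p>2),\qquad C=\kappa^{-1/2}\quad(p=2),
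\tag{11}
$$

with $B$ the Euler beta function, together with $\nu_+=1$ and $\nu_-=\nu$, where

$$
\nu=\begin{cases}
1/[2\sin(\pi/p)], & y_c=y_*,\\
1/\sin(\pi/p), & p\text{ even},\ y_c<y_*,\ \text{inner rays reach }y_*,\\
2/\sin(\pi/p), & p\text{ even},\ y_c<y_*,\ \text{inner rays return},\\
\cot(\pi/2p), & p\text{ odd}.
\end{cases}
\tag{12}
$$

"Inner rays" are those with $b$ slightly below $b_c$.

To prove (10), localize with a smooth cutoff around $y_c$. The remaining part of $A_h$ is smooth up to $\xi=0$ on each side. Indeed, $E-U$ is bounded below there, except at a simple turning point, where $\sqrt{E-U}$ can be used as the integration variable.

Near $y_c$, choose the smooth coordinate $z=\kappa^{1/p}(y_c-y)+\dots$ for which $E_c-U=z^p$. With $z=|\varepsilon|^{1/p}\tau$, each leg contributes

$$
|\varepsilon|^{-\alpha}\int\frac{\tilde h(|\varepsilon|^{1/p}\tau,\varepsilon)}{\sqrt{\tau^p-\operatorname{sgn}\varepsilon}}\,d\tau .
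\tag{13}
$$

The function $\tilde h$ is smooth and compactly supported in $z$, and $\tilde h(0,0)=\kappa^{-1/p}h(y_c,b_c)$. Under the integral, $\varepsilon\partial_\varepsilon$ acts on $\tilde h$ as $(z/p)\partial_z+\varepsilon\partial_\varepsilon$. Hence $\tilde h-\tilde h(0,0)$ and all its derivatives of this type are $O(|z|^{1/4}+|\varepsilon|)$.

For $p\ge3$ the function $|\tau|^{1/4}|\tau^p\mp1|^{-1/2}$ is integrable. Replacing $\tilde h$ by $\tilde h(0,0)$ thus leaves a remainder of the form stated in (10). With $B_p=B(\alpha,\frac12)/p$, the integrals that remain are

$$
\int_1^\infty\!\frac{d\tau}{\sqrt{\tau^p-1}}=B_p,\qquad
\int_0^\infty\!\frac{d\tau}{\sqrt{\tau^p+1}}=\frac{B_p}{\sin(\pi/p)},\qquad
\int_0^1\!\frac{d\tau}{\sqrt{1-\tau^p}}=B_p\cot\frac\pi p .
\tag{14}
$$

For $\xi>0$ the first occurs twice. For $\xi<0$ the second occurs once, twice or four times in the first three cases of (12). For odd $p$ the second and third each occur twice. This gives (11) and (12). At $p=3$ we recover $\nu=\sqrt3$, in agreement with Ref. [12].

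For $p=2$, the integrand in (13) is supported in $|\tau|\lesssim|\varepsilon|^{-1/2}$, and each half-line gives $\frac12\tilde h(0,0)\ln(1/|\varepsilon|)+O(1)$. Applying $\varepsilon\partial_\varepsilon$ replaces $\tilde h$ by a function of size $O(|z|+|\varepsilon|)$ with the same support, whose integral is bounded. The counting of half-lines is unchanged, which completes the proof.

### D. Summing all image orders

A compactly supported function $g$ of bounded variation satisfies

$$
\Big|\sum_k g(\varphi_0+k\pi)-\frac1\pi\int g\,d\varphi\Big|\le\operatorname{Var}g .
\tag{15}
$$

Take $g=W$ along the ray, extended by zero. Since $y(\varphi)$ has at most two monotonic pieces, the variation is uniformly bounded, and

$$
I=\frac{A_W}{\pi}+O(1).
\tag{16}
$$

Together with (10), this gives the brightness near the critical curve. For $p=2$ it is the familiar logarithmic enhancement [7,16].

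The $O(1)$ term oscillates infinitely often as $\xi\to0$, so we must also bound the variation of $I$. Differentiating $T(b,Y)=\varphi$ gives

$$
\partial_EY=\frac{\dot Y}{2}\int_0^Y(E-U)^{-3/2}\,dy .
\tag{17}
$$

We split this integral into two parts.

1. Where $E-U\ge|\varepsilon|/2$, we have $|z|^p+|\varepsilon|\le5(E-U)$ near $y_c$. That neighborhood contributes $\lesssim|\varepsilon|^{-1-\alpha}$. The rest of the leg, including a possible distant turning point, contributes $\lesssim|\varepsilon|^{-1/2}$.
2. Where $E-U<|\varepsilon|/2$, either $|z|^p>|\varepsilon|/2$ or the ray is near a distant simple turning point. In both cases $U'\gtrsim|\varepsilon|^{1-1/p}$, so this set is the final interval of the leg. Using $U$ as the integration variable, it contributes $\lesssim|\varepsilon|^{-1+1/p}/\dot Y$.

It follows that

$$
0\le\partial_EY\lesssim|\varepsilon|^{-1-\alpha}\,\dot Y+|\varepsilon|^{-1+1/p}.
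\tag{18}
$$

On the outgoing leg, $\partial_Ey$ has the additional term $\dot Y\partial_E\Phi$, and $|\partial_E\Phi|\lesssim|\varepsilon|^{-1-\alpha}$ by (10).

Now sum over the $O(L)$ crossings. The function $|\dot y|=\sqrt{E-U}$ has a bounded integral and a bounded number of monotonic pieces. Hence (15) gives $\sum_k|\dot y(\varphi_k)|\lesssim1$. Since also $|\varepsilon|^{-1+1/p}L\lesssim|\varepsilon|^{-1-\alpha}$, we obtain $|\partial_\xi I|\lesssim|\xi|^{-1-\alpha}$ between jumps. There are $O(L(\delta))$ jumps in $|\xi|\ge\delta$, each of height $W(y_*)$. Thus

$$
\operatorname{Var}_{\,\delta\le|\xi|\le\xi_0}I\lesssim L(\delta).
\tag{19}
$$

## III. Long-baseline laws

### A. Disk emitting at the photon sphere

For any integrable $H$ supported in $|\xi|<\xi_0$, integration by parts outside $|\xi|<\delta$ gives

$$
\Big|\int He^{i\Omega\xi}d\xi\Big|\le\int_{|\xi|<\delta}|H|\,d\xi+\frac1\Omega\Big(\operatorname{Var}_{|\xi|\ge\delta}H+2\sup_{|\xi|\ge\delta}|H|\Big).
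\tag{20}
$$

For $p=2$, take $H=G$ and $\delta=1/\Omega$. Equations (10), (16) and (19) then show that, for every disk of either class,

$$
Z_c=O(\Omega^{-3/2}\ln\Omega)\qquad(p=2).
\tag{21}
$$

For $p>2$, put $W_c=W(y_c,b_c,\vartheta)$ and decompose

$$
G=\frac{W_cC}{\pi}\,\nu_\pm\,\chi\,|\xi|^{-\alpha}+G_1+G_2,\qquad
G_2=\chi\sqrt{1+\xi}\,\Big(I-\frac{A_W}{\pi}\Big).
$$

By (10), $G_1=O(|\xi|^{\eta-\alpha})$ and $G_1'=O(|\xi|^{\eta-\alpha-1})$, with $\eta<\alpha$. Equation (20) with $\delta=1/\Omega$ bounds its transform by $O(\Omega^{\alpha-1-\eta})$.

The function $G_2$ is bounded, and its variation in $|\xi|\ge\delta$ is $O(\delta^{-\alpha})$. Choosing $\delta=\Omega^{-1/(1+\alpha)}$ bounds its transform by $O(\Omega^{-1/(1+\alpha)})$. This is smaller than $\Omega^{\alpha-1}$ by the factor $\Omega^{-\alpha^2/(1+\alpha)}$.

For the first term we use

$$
\int_0^\infty\chi(\pm\xi)\,\xi^{-\alpha}e^{\pm i\Omega\xi}d\xi=\Gamma(1-\alpha)\,e^{\pm i\pi(1-\alpha)/2}\,\Omega^{\alpha-1}+O(\Omega^{-1}).
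$$

Substitution in (9) gives the first law. *For a visible photon sphere of order $p>2$ and any disk of class A or B,*

$$
\boxed{Z_c=\sqrt{\frac2\pi}\;b_c^2\,W_c\,C\,\Gamma\!\Big(\frac12+\frac1p\Big)\Big(e^{i\pi/2p}-i\nu e^{-i\pi/2p}\Big)\frac{e^{i\Omega}}{\Omega^{1+1/p}}+O\big(\Omega^{-1-1/p-\eta'}\big),}
\tag{22}
$$

*where $\eta'=\min\{1/(4p),\ \alpha^2/(1+\alpha)\}>0$.*

The factor in parentheses cannot vanish, since $e^{i\pi/p}$ is not purely imaginary for $p>2$. The exponent is therefore exact whenever $W_c\neq0$.

### B. Disk outside the photon sphere

Now let $p>2$, and let the disk be of class B with support in $y<y_c$. The leading term of (22) vanishes, and the signal comes from the oscillations between successive subrings.

For $b$ near $b_c$, $E-U$ is bounded below up to the inner edge of the disk. The function $W(Y(b,\psi),b,\vartheta)$, extended by zero, is therefore smooth in all variables and compactly supported in $\psi$. Define its $\pi$-periodization

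$$
P(b,\vartheta,\psi)=\sum_{k\in\mathbb Z}W\big(Y(b,\psi+k\pi),b,\vartheta\big).
$$

Separating the two legs in (6) gives the exact identity

$$
I=P(b,\vartheta,\varphi_0)+\sigma_\pm\,P\big(b,\vartheta,\Phi(b)-\varphi_0\big).
\tag{23}
$$

Here $\sigma_+=1$, while $\sigma_-=\sigma$ equals $1$ if the inner rays return and $0$ otherwise.

The first term is smooth across $b_c$ and contributes $O(\Omega^{-3/2})$ to $Z_c$. The second has the Fourier series $\sigma_\pm\sum_{j\in\mathbb Z}c_j\,e^{2ij\Phi}$, where

$$
c_j(b,\vartheta)=\frac1\pi\int\frac{W(y,b,\vartheta)}{\sqrt{E-U}}\;e^{-2ij[T(b,y)+\varphi_0]}\,dy .
\tag{24}
$$

These coefficients and their $b$-derivatives decay faster than any power of $j$.

On the side $\xi>0$ we must therefore evaluate

$$
J_j=\int_0^{\xi_0}a_j(\xi)\,e^{i(\Omega\xi+2j\Phi)}\,d\xi,\qquad a_j=\chi\sqrt{1+\xi}\;c_j .
$$

Transforms of such oscillating singularities are classical [17]. We need estimates that are uniform in $j$. For $j\ge1$ define

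$$
\xi_j^\pm=\Big(\frac{2j\alpha C\nu_\pm}{\Omega}\Big)^{1/(1+\alpha)},\qquad
\Psi_j^\pm=\min_{0<\tau\le\xi_0}\big[\Omega\tau+2j\,\Phi\big(b_c(1\pm\tau)\big)\big].
\tag{25}
$$

By (10), we can choose $\xi_0$ so that $\partial_\xi\Phi$ and $\partial_\xi^2\Phi$ are within $10\%$ of the corresponding derivatives of $C\nu_\pm|\xi|^{-\alpha}$. The derivative of the phase of $J_j$ is then monotonic.

We use van der Corput's lemma [18, Ch. VIII]. If the phase has a monotonic first derivative of modulus at least $\lambda$, an integral with amplitude $a_j$ is $\lesssim\|a_j\|_{C^1}\lambda^{-1}$. If its second derivative has modulus at least $\lambda$, the integral is $\lesssim\|a_j\|_{C^1}\lambda^{-1/2}$.

For $j\le0$ the first derivative is at least $\Omega$, so $|J_j|\lesssim\|a_j\|_{C^1}/\Omega$. For $j\ge1$ its modulus is $\gtrsim\Omega$ outside the interval $[\xi_j^+/2,\,2\xi_j^+]$. Inside that interval the second derivative is $\gtrsim\Omega/\xi_j^+$. Hence

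$$
|J_j|\lesssim\|a_j\|_{C^1}\Big[\Omega^{-1}+(\xi_j^+/\Omega)^{1/2}\Big]\qquad(j\ge1).
\tag{26}
$$

Next fix $j\ge1$, and put $\xi=\xi_j^+\tau$ and $\lambda=\Omega\xi_j^+\to\infty$. By (10), the phase divided by $\lambda$ converges on $[\frac12,2]$, with all derivatives, to $\tau+\tau^{-\alpha}/\alpha$. This function has a single critical point, $\tau=1$, with value $1+1/\alpha$ and second derivative $1+\alpha$. Stationary phase gives

$$
J_j=\Big[\frac{2\pi\xi_j^+}{(1+\alpha)\Omega}\Big]^{1/2}\Big[c_j(b_c,\vartheta)\,e^{i\Psi_j^++i\pi/4}+o(1)\Big].
$$

The bound (26) and the rapid decay of $c_j$ allow us to sum over $j$ by dominated convergence.

On the side $\xi<0$, the substitution $\xi\to-\xi$ turns the term with index $-j$ into the complex conjugate of the same type of integral, with $C$ replaced by $\nu C$. We obtain the second law. *If a class B disk lies outside a visible photon sphere of order $p>2$, then*

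$$
\boxed{Z_c=\frac{2\pi b_c^2\,e^{i\Omega}}{\sqrt{1+\alpha}\;\Omega}\sum_{j\ge1}\Big[\sqrt{\xi_j^+}\;c_j\,e^{i\Psi_j^+}-i\sigma\sqrt{\xi_j^-}\;\bar c_j\,e^{-i\Psi_j^-}\Big]+o(\Omega^{-\beta}),}
\tag{27}
$$

*where $c_j=c_j(b_c,\vartheta)$ and each term is of order $\Omega^{-\beta}$, with*

$$
\beta=1+\frac1{2(1+\alpha)}=\frac{4p-2}{3p-2},\qquad
\Psi_j^\pm=\frac{3p-2}{p-2}\,(2j\alpha C\nu_\pm)^{\frac{2p}{3p-2}}\;\Omega^{\frac{p-2}{3p-2}}\,[1+o(1)].
\tag{28}
$$

The disk and the inclination enter only through the constants $c_j$. The chirps $\Psi_j^\pm$ depend only on the metric.

It remains to exclude cancellations between the terms. Define the band average

$$
\langle F\rangle=\lim_{\lambda\to\infty}\lambda^{-1}\int_\lambda^{2\lambda}F\,d\omega .
$$

The derivative $d\Psi_j^\pm/d\Omega$ is the minimizer in (25), which equals $\xi_j^\pm[1+o(1)]$. Implicit differentiation gives $d^2\Psi_j^\pm/d\Omega^2=-\xi_j^\pm[1+o(1)]/[(1+\alpha)\Omega]$.

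Let $\Delta(\omega)$ be the difference of two phases of the form $\pm(\omega b_c\pm\Psi_j)$ with the same $p$. If their linear terms differ, $\Delta'$ tends to a nonzero constant and $\Delta''\to0$. If the linear terms agree but the chirp coefficients differ, then $|\Delta'|\asymp\omega^{-1/(1+\alpha)}$ and $|\Delta''|\lesssim|\Delta'|/\omega$. In either case one integration by parts gives $\langle e^{i\Delta}\rangle=0$.

Distinct terms are thus orthogonal, and

$$
\big\langle|\Omega^\beta Z_c|^2\big\rangle=\frac{4\pi^2b_c^4}{1+\alpha}\Big(1+\sigma\nu^{1/(1+\alpha)}\Big)\sum_{j\ge1}(2j\alpha C)^{1/(1+\alpha)}\,|c_j|^2 .
\tag{29}
$$

The two terms in (8) are orthogonal as well. The exponent $\beta$ is therefore exact as soon as one $c_j$ with $j\ge1$ is nonzero.

## IV. Application to the GEB and GBL geometries

### A. Horizons and light rings

The GBL metric [3] has

$$
r=(x^n+a^n)^{1/n},\qquad f=1-\frac{2m}{r}+\frac{2ma^n}{r^{n+1}},
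\tag{30}
$$

and reduces to the GEB wormhole at $m=0$. The variable $w=1/r$ satisfies $dw/dy=(1-a^nw^n)^{1-1/n}$, so $U$ is smooth at $y=0$ and has the required form there.

For $m>0$, horizons and off-throat light rings solve, respectively,

$$
a^n=r^n\Big(1-\frac r{2m}\Big),\qquad a^n=\frac{r^n\,(3m-r)}{(n+3)\,m}.
\tag{31}
$$

Each right-hand side is smaller than $r^n$, so all roots have $r>a$. Each has a single nondegenerate maximum, located at $r=2nm/(n+1)$ and $r=3nm/(n+1)$, respectively. The equations thus have two simple roots, one double root or none, according to whether $a$ is below, at or above

$$
a_{\rm ext}=\frac{2nm}{(n+1)^{1+1/n}},\qquad
a_{\rm ph}=\frac{3nm}{n+1}\Big[\frac{3}{(n+1)(n+3)}\Big]^{1/n}.
\tag{32}
$$

These thresholds were displayed graphically in Ref. [3], and for $n=2$ they reduce to the known values [2,19].

For a black hole, $a\le a_{\rm ext}$, the potential $U$ has one critical point between the horizons (or on the extremal horizon) and another outside. These exhaust the roots, so $a_{\rm ext}<a_{\rm ph}$. The exterior then contains exactly one photon sphere, with $p=2$ and $\nu=1$.

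For a wormhole, $a>a_{\rm ext}$, we have $U\le r^{-2}<a^{-2}=U(y_*)$ at $x>0$. The throat is therefore always visible, with $b_c=a$. There is also an outer visible sphere when $a\le a_{\rm ph}$. It has $p=2$ for $a<a_{\rm ph}$ and $p=3$ at $a=a_{\rm ph}$. The assumptions of Sec. II A hold in all these cases.

Near the throat,

$$
U=\frac1{a^2}\Big[1-\frac2n\Big(1+\frac{nm}a\Big)\frac{x^n}{a^n}+\dots\Big],\qquad y_*-y=\frac x{a^2}+\dots
$$

Thus $p=n$, $\kappa=(2/n)(1+nm/a)\,a^{n-2}$ and $\nu=1/[2\sin(\pi/n)]$. Equation (11) becomes

$$
C_n=\sqrt2\;n^{1/n-1}\,B\!\Big(\frac12-\frac1n,\frac12\Big)\Big(1+\frac{nm}a\Big)^{-1/n}\quad(n\ge4),\qquad
C_2=\Big(1+\frac{2m}a\Big)^{-1/2}.
\tag{33}
$$

The size of the outer critical curve is a weak discriminator. By (31), its radius satisfies $b^2=(n+3)r^3/[(n+1)r-2nm]$, which increases with $r$ on $3nm/(n+1)\le r<3m$. Hence

$$
1-\frac{3n+1}{(n+1)^3}\le\frac{b^2}{27m^2}<1 .
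$$

For $n\ge4$ this gives $4.91<b/m<5.20$, inside the $1\sigma$ range $4.55$–$5.22$ for Sgr A* [20]. If the observed ring is identified with this curve, the wormholes with $a_{\rm ext}<a\le a_{\rm ph}$ are allowed too, in addition to the range $4.55\lesssim a/m\lesssim5.22$ found in Ref. [3] from the throat.

### B. Disks reaching the throat

Consider a class A disk with $I^{\rm em}(0)>0$, as holds for all the wormhole profiles of Ref. [3]. Since $f(0)=1$, we have $W_c=I^{\rm em}(0)$. An outer sphere contributes at most $O(\omega^{-4/3})$, by (21) and (22), and $1+1/n\le5/4$ for $n\ge4$.

We conclude that *every GEB or GBL wormhole with $n\ge4$ has, with $\Omega=\omega a$,*

$$
\mathcal V=\sqrt{\frac8\pi}\;\frac{a^2\,I^{\rm em}(0)\,C_n\,\Gamma(\frac12+\frac1n)}{\Omega^{1+1/n}}
\left[\cos\Big(\Omega+\frac\pi{2n}\Big)+\frac{\sin(\Omega-\frac\pi{2n})}{2\sin(\pi/n)}+o(1)\right],
\tag{34}
$$

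*whereas Schwarzschild and every GBL black hole have $\mathcal V=O(\omega^{-3/2}\ln\omega)$ for all disks of class A or B.*

No truncated sum can show this behavior. If (6) is cut off at a fixed order, it is smooth across $b_c$ and has bounded variation, so its visibility is $O(\omega^{-3/2})$. Likewise, the finite peaks at $b=a$ in Ref. [3] result from the truncation. By (16), the full intensity diverges there as $|b/a-1|^{-(1/2-1/n)}$.

Equation (34) fixes $n$ and $a$, but its amplitude mixes $m$ with $I^{\rm em}(0)$. The mass can be read from the jumps of the image. These lie at the radii $b_k<a$ defined by $\Phi(b_k)=(k+\frac12)\pi$, which do not depend on the profile. By (10),

$$
\pi k=\nu\,C_n\,L(b_k/a-1)\,[1+o(1)].
\tag{35}
$$

The sequence $b_k$ thus determines $a$, $n$ and $C_n$, and hence $m$. This also holds for $n=2$.

If two visibilities differ by an integrable function on the baseline plane, the images differ by a continuous function and have the same jumps. Black hole images have none, because $W(y_*)=0$. Thus, for these disks and every $n\ge2$, the long-baseline visibility identifies the wormhole within the family.

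### C. Disks detached from the throat

Now take a wormhole with $n\ge4$ and $a\ne a_{\rm ph}$, and a class B disk supported in $r\ge6a/5$. Assume that $W(\cdot,a,\vartheta)$ is not identically zero for any $\vartheta$, as is the case for a nonzero emissivity with a positive redshift factor. The disk may cover the outer photon sphere, whose contribution is negligible by (21).

We first show that $c_1\neq0$. Put $\zeta=a/r$. On the critical ray of the throat,

$$
E_c-U\ge\frac{1-\zeta^2}{a^2},\qquad \frac{d\zeta}{dy}=a(1-\zeta^n)^{1-1/n}\ge a(1-\zeta^2).
$$

Throughout the disk we therefore have

$$
0<T\le\int_0^{5/6}\frac{d\zeta}{(1-\zeta^2)^{3/2}}=\frac5{\sqrt{11}}<\frac\pi2 .
\tag{36}
$$

Hence $\sin2T>0$ on the support of $W$, and (24) shows that $e^{2i\varphi_0}c_1$ has a strictly negative imaginary part.

By (27) and (29), with $\sigma=0$, the root-mean-square visibility is of exact order $\omega^{-\beta_n}$ in every direction, where $\beta_n=(4n-2)/(3n-2)$.

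Consider now two such configurations, with arbitrary disks and inclinations, and measure lengths in angular units. Suppose that along one baseline direction their visibilities differ by $o(\omega^{-\beta_n})$, where $n$ refers to the first.

1. Since $\beta_n$ is strictly decreasing in $n$, they have the same $n$.
2. If their throat radii differed, all terms of one visibility would be orthogonal to all terms of the other. The difference would then have a nonzero mean square at order $\omega^{-\beta_n}$. Hence they have the same $a$.
3. If their values of $C_n$ differed, the $j=1$ term with the smaller $C_n$ would be orthogonal to every other term of both. Its coefficient is nonzero, which gives the same contradiction. Hence they have the same $C_n$ and, by (33), the same $m$.

We conclude that *the leading long-baseline visibility along a single direction determines $n$, $a/D$ and $m/D$, whatever the emission profile and the inclination.*

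The inversion is explicit. Write the slowest chirp as $\Psi_1^+\simeq K\,\Omega^{(n-2)/(3n-2)}$, and let $K_0$ be the value of $K$ for the massless GEB wormhole with the same $n$. Equations (28) and (33) give

$$
\frac ma=\frac1n\left[\Big(\frac{K_0}{K}\Big)^{(3n-2)/2}-1\right].
\tag{37}
$$

For example, at $n=4$ the envelope is $u^{-7/5}$ and

$$
\Psi_1^+\simeq5\Big[\tfrac14B\big(\tfrac14,\tfrac12\big)\Big]^{4/5}\Big(\frac{\omega a}{1+4m/a}\Big)^{1/5}.
$$

The first few exponents are collected below.

| Photon sphere | Decay, disk emitting at the sphere | Decay, disk outside | Growth of the chirp |
|---|---|---|---|
| Outer ring at $a=a_{\rm ph}$ | $u^{-4/3}$ | $u^{-10/7}$ | $u^{1/7}$ |
| Throat, $n=4$ | $u^{-5/4}$ | $u^{-7/5}$ | $u^{1/5}$ |
| Throat, $n=6$ | $u^{-7/6}$ | $u^{-11/8}$ | $u^{1/4}$ |
| Throat, $n=8$ | $u^{-9/8}$ | $u^{-15/11}$ | $u^{3/11}$ |

## V. Conclusions

We have derived the long-baseline visibility produced by a degenerate photon sphere of any finite order, including every image order of a thin disk. The black hole envelope $u^{-3/2}$ is replaced by one of the two slower laws (22) and (27). They hold for the whole class of metrics in Sec. II A. In particular, the $p=4$ exponents apply to the Simpson–Visser wormhole at $a=3m$, whose throat is quartic [13].

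For the GBL family, these laws show how the optical degeneracy found in Ref. [3] is lifted. The period of the oscillations gives the throat radius and their envelope gives $n$. For a detached disk, their drift gives the mass through (37), which also separates the massive wormhole from its massless seed. For $n=2$ the throat is nondegenerate and has no anomalous exponent, so our identification there relies on the disk reaching the throat.

These results are consistent with the degeneracy at present EHT resolution, since a Gaussian beam suppresses precisely the baselines considered here. They are asymptotic statements in geometrical optics, for fixed parameters and a stationary disk without absorption or scattering. We have not estimated the baseline at which the leading terms take over, and the corrections may decay slowly. Such an estimate for realistic flows, and the extension to rotating throats, are natural next steps.
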